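\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ite}{\smallskip \noindent $\bullet$ }
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\un}{\mathbf{1}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\hp}{hp}
\DeclareMathOperator{\hc}{hc}

\title[Antidirected Hamiltonian paths in tournaments]{The minimum number of antidirected Hamiltonian paths and cycles in a tournament}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Hamiltonian path or cycle of a tournament is \emph{antidirected} if its arcs point alternately forward and backward. We give asymptotic formulas, with relative error $O(1/n)$, for the numbers of such paths and cycles in an arbitrary tournament with $n$ vertices. We deduce that the least possible number of antidirected Hamiltonian paths is
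$\left(\frac{\cos 1}{\cosh 1}+O(1/n)\right)n!/2^{n-1}$,
and that for even $n$ the least possible number of antidirected Hamiltonian cycles is
$\left(\frac{\cos 1}{\cosh 1}+O(1/n)\right)(n-1)!/2^{n}$.
We also characterise the asymptotically extremal tournaments.

These results are the sharp counting forms of the existence theorems of Gr\"unbaum (1971) and Thomassen (1973).
\end{abstract}

\maketitle

\section{Introduction}
A \emph{tournament} of size $n$ is an orientation $T$ of the complete graph on $[n]=\{1,\ldots,n\}$. A path or cycle of $T$ is \emph{antidirected} if it contains no directed path with two arcs, and \emph{Hamiltonian} if it visits every vertex. We write $a(T)$ for the number of antidirected Hamiltonian paths of $T$ and $c(T)$ for the number of antidirected Hamiltonian cycles, both counted as subgraphs. Statements about $c(T)$ always assume that $n$ is even and at least 4. For instance, if $T$ is transitive then $a(T)$ is the Euler number $E_n$, which counts alternating permutations. If $T$ is chosen uniformly at random, the averages of $a(T)$ and $c(T)$ are $n!/2^{n-1}$ and $(n-1)!/2^n$.\\

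In this paper, we determine how small these two numbers can be. We prove that their minima over all tournaments of size $n$ are
$$\left(\frac{\cos 1}{\cosh 1}+O(1/n)\right)\frac{n!}{2^{n-1}}
\quad\textrm{and}\quad
\left(\frac{\cos 1}{\cosh 1}+O(1/n)\right)\frac{(n-1)!}{2^{n}},$$
where $\cos 1/\cosh 1=0.3501\ldots$ A sequence of tournaments attains these values asymptotically if and only if the out-degrees and in-degrees satisfy $\sum_v(d^+(v)-d^-(v))^2=o(n^2)$ and there are $o(n^4)$ \emph{diamonds} (cyclic triangles together with a vertex that beats all three of their vertices or loses to all three). These results come from an asymptotic formula for $a(T)$ and $c(T)$ which holds for \emph{every} tournament, with no assumption on the degrees (Theorem~\ref{thm:formula}).\\

Gr\"unbaum \cite{Grunbaum} proved that $a(T)>0$ for all but three tournaments, and Havet and Thomass\'e \cite{HT} extended this to all orientations of the path. Gr\"unbaum also conjectured that $c(T)>0$ for even $n\geq 10$, which was proved for $n\geq 50$ by Thomassen \cite{Thomassen} and for $n\geq 28$ by Rosenfeld \cite{Rosenfeld}. Forcade \cite{Forcade} showed that the parity of $a(T)$ depends only on $n$. We know of no earlier work giving the order of magnitude of either minimum.

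For \emph{directed} Hamiltonian paths the minimum is 1, and the extremal problem, which goes back to Szele \cite{Szele}, concerns the maximum. After work of Alon \cite{Alon}, Adler, Alon and Ross \cite{AAR} and Wormald \cite{Wormald} among others, its asymptotic behaviour was recently found by Divoux and Wang \cite{DW}. Their paper is the closest to ours. They show that a tournament with many directed Hamiltonian cycles is nearly regular after a few vertices are removed, and they then rescale its adjacency matrix. We rescale a complex Hermitian matrix instead. The resulting matrix has uniformly bounded entries and a spectral gap for all tournaments, which is why a single formula covers them all.\\

Here is the plan of the paper. In Section~\ref{section:matrix}, we express $a(T)$ and $c(T)$ in terms of this Hermitian matrix and construct its scaling. In Section~\ref{section:asymptotics}, we estimate the permanents of the submatrices of the scaled matrix and obtain the asymptotic formula. Finally, in Section~\ref{section:extremal}, we minimise the formula and describe the extremal tournaments.\\

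\section{Reduction to a Hermitian matrix}\label{section:matrix}
In this section, we replace the alternating constraints on the arcs by a single complex weight. We then normalise the weights so that all row and column sums are equal.\\

We denote by $\un$ the all-ones vector, by $J=\un\un^T$ the all-ones matrix and by $I$ the identity. The Euclidean and operator norms are written $\|\cdot\|$, and the Frobenius norm is written $\|\cdot\|_F$. The principal submatrix of $M$ indexed by $U$ is $M_U$; the empty matrix has determinant and permanent 1. The letter $C$ stands for a positive absolute constant which may change from one occurrence to the next, and the constants implied by $O(\cdot)$ are absolute.

Given a tournament $T$ of size $n\geq 2$, we define the skew-symmetric matrix $S$ by $S_{uv}=1=-S_{vu}$ for each arc $u\to v$, and we set
$$H=J+iS\quad\textrm{ and }\quad \rho(T)=\frac{\|S\un\|^2}{n^2}=\frac1{n^2}\sum_{v}\big(d^+(v)-d^-(v)\big)^2 .$$
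The matrix $H$ is Hermitian.

\subsection{Reversal of subpaths.}
For an $n\times n$ matrix $M$ and vectors $f,g$, we define
$$\hp_{f,g}(M)=\sum_{\si}f_{\si_1}M_{\si_1\si_2}\cdots M_{\si_{n-1}\si_n}g_{\si_n},\qquad
\hc(M)=\frac1n\sum_{\si}M_{\si_1\si_2}\cdots M_{\si_{n}\si_1},$$
where the sums are over the permutations $\si$ of $[n]$. We abbreviate $\hp_{\un,\un}$ to $\hp$.

The next proof reads a piece of a path backward in order to exploit antisymmetry. Such reversals are used for permutations in \cite{BDN}, and the same kind of cancellation appears for tournaments in \cite{ZZ}.

\begin{prop}\label{prop:reversal}
Every tournament satisfies $2^{n-1}a(T)=\hp(H)$ and $2^nc(T)=\hc(H)$.
\end{prop}

\begin{proof}
\ite For $\varepsilon=\pm1$, let $a_\varepsilon$ be the number of permutations $\si$ such that $S_{\si_j\si_{j+1}}=\varepsilon(-1)^j$ for all $j<n$. A path can be read from either end, so $a_1+a_{-1}=2a(T)$. For $P\subseteq[n-1]$, let $s_P=\sum_\si\prod_{j\in P}S_{\si_j\si_{j+1}}$. Expanding the products gives $\hp(H)=\sum_Pi^{|P|}s_P$ and
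$$2^{n-1}a_\varepsilon=\sum_\si\prod_{j<n}\big(1+\varepsilon(-1)^jS_{\si_j\si_{j+1}}\big)=\sum_Ps_P\prod_{j\in P}\varepsilon(-1)^j .$$
Suppose that a maximal interval $\{p,\ldots,q\}$ of $P$ has odd size. Reversing the factor $\si_p\ldots\si_{q+1}$ is an involution which changes the sign of every term of $s_P$, hence $s_P=0$. Any other set $P$ is a disjoint union of pairs $\{j,j+1\}$, and its coefficient is $(-1)^{|P|/2}$ in both sums. Thus $2^{n-1}a_\varepsilon=\hp(H)$.

\ite For cycles we take the indices modulo the even number $n$. Each antidirected Hamiltonian cycle corresponds to $n$ permutations with $S_{\si_j\si_{j+1}}=(-1)^j$ for all $j$, since there are $n/2$ possible starting vertices and two directions. The argument above applies to every proper subset $P$ of $\mathbb Z/n\mathbb Z$, and the full set is a disjoint union of pairs. This gives $2^nn\,c(T)=n\hc(H)$.
\end{proof}

\subsection{Scaling of the matrix $H$.}
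A \emph{scaling vector} of $T$ is a vector $\ze\in\mathbb C^n$ such that $\sum_v\ze_v$ is real and non-negative, $\|\ze\|^2\leq n$, and
\begin{equation}\label{eq:scaling}
\overline{\ze_v}\,(H\ze)_v=n\quad\textrm{ for all }v\in[n].
\end{equation}
We associate with it two numbers $m,L$ and two matrices $N,R$:
$$m=\frac1n\sum_v\ze_v,\qquad L=-\sum_v\log|\ze_v|^2,\qquad N_{uv}=\frac{\overline{\ze_u}H_{uv}\ze_v}{n},\qquad R=N-\frac Jn .$$
Note that $m\leq 1$. For $x\in(0,\infty)^n$, we let $|x|=\sum_vx_v$, we denote by $H_x$ the matrix with entries $\sqrt{x_ux_v}\,H_{uv}$, and we denote by $\la(x)$ its largest eigenvalue.

\begin{lem}\label{lem:gap}
One has $\la(x)\geq|x|$, and the other $n-1$ eigenvalues of $H_x$ have modulus at most $|x|/\sqrt2$. Moreover $\|S\|\leq n/\sqrt2$.
\end{lem}

\begin{proof}
Write $H_x=yy^T+B$, where $y_v=\sqrt{x_v}$ and $B_{uv}=iy_uy_vS_{uv}$. Since $y^TBy=0$, we have $y^TH_xy=|x|^2$, hence $\la(x)\geq|x|$. The Hermitian matrix $B$ satisfies $B^T=-B$, so its spectrum is symmetric about 0 and $2\|B\|^2\leq\|B\|_F^2\leq|x|^2$. The case $x=\un$ bounds $\|S\|$. The remaining claim follows by interlacing, because $yy^T$ is positive semidefinite of rank one.
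\end{proof}

\begin{prop}\label{prop:existence}
Every tournament has a scaling vector with $L\leq 4\rho(T)$.
\end{prop}

\begin{proof}
Since $\la(x)\geq|x|$, the function $\la$ attains a minimum on the set $\prod_vx_v=1$, say at $x^0$. By Lemma~\ref{lem:gap} the eigenvalue $\la(x)$ is simple. It is therefore differentiable, and $x_v\,\partial\la/\partial x_v=\la|w_v|^2$ for a unit eigenvector $w$. The Lagrange condition at $x^0$ gives $|w_v|^2=1/n$ for all $v$. We set $x=nx^0/\la(x^0)$, so that $H_xw=nw$ and $|x|\leq n$, and we set $\ze_v=\sqrt{nx_v}\,w_v$. Then $|\ze_v|^2=x_v$ and \eqref{eq:scaling} holds. Multiplying $w$ by a number of modulus 1 makes $\sum_v\ze_v$ non-negative. Moreover,
$$L=n\log\big(\la(x^0)/n\big)\leq\la(x^0)-n\leq\la(\un)-n .$$
In an orthonormal basis starting with $\un/\sqrt n$, the matrix $H$ has the form $\left(\begin{smallmatrix}n&b^*\\ b&B\end{smallmatrix}\right)$ with $\|b\|^2=n\rho(T)$ and $\|B\|\leq n/\sqrt2$. As $\la(\un)\geq n$, we get
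$$\la(\un)-n=b^*\big(\la(\un)I-B\big)^{-1}b\leq\frac{\rho(T)}{1-1/\sqrt2}\leq4\rho(T).\qedhere$$
\end{proof}

We call an $n\times n$ matrix $R$ \emph{admissible} if it is normal, $R\un=0$, $\|R\|\leq1/\sqrt2$, and all its entries have modulus at most $1300/n$. The following proposition is what makes our estimates uniform over all tournaments.

\begin{prop}\label{prop:bounded}
For any scaling vector of any tournament,
\begin{itemize}
\item $m^2\geq1-2/\pi$,
\item $1/\sqrt2\leq|\ze_v|\leq30$ for all $v$,
\item the matrix $R$ is admissible.
\end{itemize}
\end{prop}

\begin{proof}
We write $\ze_v=r_ve^{i\phi_v}$ with $r_v>0$. Note that $\sum_vr_v\leq n$.

\ite Summing \eqref{eq:scaling} over $v$ gives
$$n^2(1-m^2)=\sum_{u,v}S_{uv}r_ur_v\sin(\phi_u-\phi_v)\leq\sum_{u,v}r_ur_v|\sin(\phi_u-\phi_v)|.$$
We now use the Fourier series $|\sin\phi|=\frac2\pi-\frac4\pi\sum_{k\geq1}\frac{\cos2k\phi}{4k^2-1}$. Each sum $\sum_{u,v}r_ur_v\cos2k(\phi_u-\phi_v)$ equals $|\sum_vr_ve^{2ik\phi_v}|^2$ and is non-negative. Hence $1-m^2\leq2/\pi$.

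\ite By skew-symmetry $\ze^TH\ze=n^2m^2$, while \eqref{eq:scaling} gives $\ze^TH\ze=n\sum_ve^{2i\phi_v}$. Therefore $\sum_v\sin^2\phi_v=n(1-m^2)/2\leq n/\pi$, and the Cauchy--Schwarz inequality yields $\sum_v|\mathrm{Im}\,\ze_v|\leq n/\sqrt\pi$. It follows that
$$\frac n{r_v}\geq\mathrm{Re}\,(H\ze)_v=nm-\sum_uS_{vu}\,\mathrm{Im}\,\ze_u\geq n\left(\sqrt{1-2/\pi}-\sqrt{1/\pi}\right)>\frac n{30}.$$
In the other direction, $n/r_v=|(H\ze)_v|\leq\sqrt2\sum_ur_u\leq\sqrt2\,n$.

\ite The entries of $R$ are thus at most $(900\sqrt2+1)/n$ in modulus. The matrix $N$ is Hermitian, satisfies $N\un=\un$, and is unitarily similar to $H_x/n$ for $x_v=r_v^2$. Since $|x|\leq n$, Lemma~\ref{lem:gap} shows that 1 is its largest eigenvalue and that the others have modulus at most $1/\sqrt2$. Hence $R\un=0$ and $\|R\|\leq1/\sqrt2$.
\end{proof}

\section{Asymptotic enumeration}\label{section:asymptotics}
The aim of this section is to estimate the weighted sums of paths and cycles of $J/n+R$ when $R$ is admissible. We go through permanents, for which the expected answer is known from McCullagh's approximation for doubly stochastic matrices \cite{McCullagh}. We need complex entries and an error term which is uniform over submatrices, so we give a complete proof.\\

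We fix $\tau=1.3$. For any matrix $R$ with $\|R\|\leq1/\sqrt2$ and entries at most $1300/n$ in modulus, we define
\begin{align}
\Delta(t)&=\sum_{j\geq0}\Delta_jt^j=\det(I-t^2RR^T)^{-1/2}=\exp\Big(\sum_{l\geq1}\frac{t^{2l}}{2l}\tr\big((RR^T)^l\big)\Big),\nonumber\\
D(R)&=\det(I-R)\,\Delta(1)=\exp\Big(-\sum_{l\geq1}\frac{\tr(R^l)}{l}+\sum_{l\geq1}\frac{\tr\big((RR^T)^l\big)}{2l}\Big).\label{eq:D}
\end{align}
Here $|\tr R|$ and $\|R\|_F$ are at most 1300, so a product of $l$ factors $R$ or $R^T$ has trace $O(2^{-l/2})$. Since $\tau<\sqrt2$, we have $\Delta(t)=O(1)$ for $|t|\leq\tau$, and $\Delta_j=O(\tau^{-j})$. Likewise $\det(I-R)$, $D(R)$ and $1/D(R)$ are $O(1)$.

\subsection{Permanents of submatrices.}
In this subsection, $R$ is admissible and $W\subseteq[n]$ has size $n-k$. Since $R$ is normal, we also have $R^T\un=0$. We denote by $p_j$ the sum of the permanents of all $j\times j$ submatrices of $R_W$ (principal or not), so that $p_0=1$ and $p_j=0$ for $j>n-k$. We set $\omega_l=n^l(n-l)!/n!$. Expanding the permanent of a sum gives
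\begin{equation}\label{eq:expansion}
\frac{n^n}{n!}\per(J/n+R)_W=\sum_{j=0}^{n-k}\omega_{j+k}\,p_j .
\end{equation}
We treat small and large values of $j$ separately.

\begin{lem}\label{lem:small}
There is an absolute constant $\delta\in(0,1/10]$ such that $|p_j-\Delta_j|\leq Ce^{3k}\tau^{-j}/n$ for all $j\leq\delta n$.
\end{lem}

\begin{proof}
\ite We use formal Gaussian integrals in the indeterminates $y_1,\ldots,y_{2n}$. Let $\Gamma$ be a symmetric $2n\times2n$ matrix whose entries are power series in $t$ without constant term. We define $\langle y_{b_1}\cdots y_{b_r}\rangle_\Gamma$ as the sum, over the perfect matchings of $[r]$, of the product of the entries $\Gamma_{b_pb_{p'}}$ over the matched pairs $\{p,p'\}$. For $r=2q$ this is a multiple of $t^q$, so $\langle F\rangle_\Gamma$ is defined by linearity for every power series $F(y)$. For a complex symmetric matrix $A$, one has
\begin{equation}\label{eq:gauss}
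\big\langle e^{-\sum_b y_b^2/2}F\big\rangle_{tA}=\det(I+tA)^{-1/2}\,\langle F\rangle_G,\quad\textrm{ where }G=tA(I+tA)^{-1}.
\end{equation}
Indeed, it is enough to treat a monomial $F$. If $A$ is real positive definite and $t>0$ is small, the series converge and \eqref{eq:gauss} is the identity between Gaussian integrals obtained by adding $I$ to the inverse covariance matrix. The coefficient of each power of $t$ is a polynomial in the entries of $A$, so the identity holds in general.

\ite We take $A=\left(\begin{smallmatrix}0&R\\ R^T&0\end{smallmatrix}\right)$. Then $\det(I+tA)^{-1/2}=\Delta(t)$ and
$$\sum_jp_jt^j=\Big\langle\prod_{v\in W}(1+y_v)(1+y_{n+v})\Big\rangle_{tA}.$$
Because $A\un=0$, the functional $\langle\cdot\rangle_{tA}$ vanishes on all multiples of $\sum_by_b$. We may therefore insert the factor $\exp(-\sum_by_b)$. With $\psi_0(y)=e^{-y+y^2/2}$ and $\psi(y)=(1+y)\psi_0(y)=1+y^3/3+\cdots$, Equation~\eqref{eq:gauss} gives
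$$\sum_jp_jt^j=\Delta(t)\,\langle\Psi\rangle_G,\quad\textrm{ where }\Psi=\prod_{v\in W}\psi(y_v)\psi(y_{n+v})\prod_{v\notin W}\psi_0(y_v)\psi_0(y_{n+v}).$$

\ite Let $M_q(t)$ be the contribution to $\langle\Psi\rangle_G$ of the monomials of degree $2q$. It is a multiple of $t^q$, and $M_0=1$. We have $G=tA-t^2A(I+tA)^{-1}A$, where $\|A\|\leq1/\sqrt2$ and the rows and columns of $A$ have norm $O(n^{-1/2})$. Hence on the disc $|t|\leq\tau$ the entries of $G$ are analytic and at most $C/n$ in modulus. On this disc,
$$|M_q(t)|\leq(2q-1)!!\,(C/n)^q\,\mu_q,$$
where $\mu_q$ is the sum of the moduli of the coefficients of $\Psi$ in degree $2q$.

Let $\widehat\psi(r)=1+r^3/3+\cdots$ be the entire function obtained from $\psi$ by taking the moduli of the coefficients. Then $\mu_q$ is at most the coefficient of $r^{2q}$ in $\widehat\psi(r)^{2n}e^{2k(r+r^2/2)}$. This gives $\mu_1\leq e^{3k}$ and $\mu_2\leq Cne^{3k}$. It also gives $\mu_q\leq r^{-2q}\exp(Cnr^3+3k)$ for $0<r\leq1$, and for $3\leq q\leq n$ we choose $r=(q/n)^{1/3}$. Thus, for an absolute constant $C_1$,
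$$|M_1(t)|+|M_2(t)|\leq Ce^{3k}/n\quad\textrm{ and }\quad|M_q(t)|\leq e^{3k}(C_1q/n)^{q/3}.$$
Let $\delta=\min(1/10,1/(8C_1))$. For $3\leq q\leq\delta n$ the last bound is at most $e^{3k}2^{3-q}C_1q/n$, so that $\sum_{1\leq q\leq\delta n}|M_q(t)|\leq Ce^{3k}/n$. For $j\leq\delta n$, the number $p_j-\Delta_j$ is the coefficient of $t^j$ in $\Delta(t)\sum_{1\leq q\leq\delta n}M_q(t)$. Cauchy's estimate on the circle $|t|=\tau$ completes the proof.
\end{proof}

For large $j$ we adapt an argument of Han and Niles-Weed \cite{HNW}, which bounds the elementary symmetric polynomials of a Gaussian vector with zero sum.

\begin{lem}\label{lem:large}
For all $j\leq n-k$, one has $\omega_j|p_j|\leq(n+1)\exp(20k+C\sqrt n-j/5)$.
\end{lem}

\begin{proof}
Let $\chi$ be the indicator vector of the $j$-tuples of distinct elements of $W$, so that $j!\,p_j=\chi^TR^{\otimes j}\chi$. Let $Q=(R^*R)^{1/2}$. Diagonalising the normal matrix $R$ shows that $j!\,|p_j|\leq\chi^TQ^{\otimes j}\chi$. Let $z$ be a circular complex Gaussian vector with $\EE z_u\overline{z_v}=Q_{uv}$, and let $e_j$ be the $j$th elementary symmetric polynomial in the variables $(z_v)_{v\in W}$. By Wick's formula the last inequality reads $|p_j|\leq\EE|e_j|^2$.

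Since $Q\un=0$, we have $\sum_vz_v=0$ almost surely, and so $|\sum_{v\in W}z_v|\leq\sqrt k\,\|z\|$. For $s\in\mathbb C$, we apply the inequality of arithmetic and geometric means to the numbers $|1+sz_v|^2$, $v\in W$, together with $k$ ones:
$$\prod_{v\in W}|1+sz_v|^2\leq\Big(1+\frac{2\sqrt k\,|s|\,\|z\|+|s|^2\|z\|^2}{n}\Big)^n\leq e^{20k}\Big(1+\frac{1.05\,|s|^2\|z\|^2}n\Big)^n .$$
One has $\inf_{y>0}(1+y)^ny^{-j}\leq(n+1)\binom nj$, as is seen by making $\binom njy^j$ the largest term of the binomial expansion. Cauchy's estimate, optimised over $|s|$, therefore gives
$$|e_j|^2\leq(n+1)\,e^{20k}\binom nj\big(1.05\,\|z\|^2/n\big)^j .$$
Lastly, $\tau\|Q\|\leq\tau/\sqrt2<1$ and $\tr Q\leq\sqrt n\,\|R\|_F$, hence
$$\EE\|z\|^{2j}\leq j!\,\tau^{-j}\,\EE e^{\tau\|z\|^2}=j!\,\tau^{-j}\det(I-\tau Q)^{-1}\leq j!\,\tau^{-j}e^{C\sqrt n}.$$
The lemma follows, because $j!\binom njn^{-j}=1/\omega_j$ and $1.05/\tau<e^{-1/5}$.
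\end{proof}

\begin{prop}\label{prop:per}
If $R$ is admissible and $W\subseteq[n]$ has size $n-k$, then
$$\Big|\frac{n^n}{n!}\per(J/n+R)_W-\Delta(1)\Big|\leq\frac{C^{k+1}}n .$$
\end{prop}

\begin{proof}
\ite We have $\omega_{j+k}\leq\omega_jn^k/k!\leq\omega_j(10/\delta)^ke^{\delta n/10}$. By Lemma~\ref{lem:large}, the terms $j>\delta n$ of \eqref{eq:expansion} contribute at most $C^{k+1}n\exp(C\sqrt n-\delta n/10)\leq C^{k+1}/n$.

\ite For $l\leq n$ one has $0\leq\log\omega_l\leq-n\int_0^{l/n}\log(1-x)\,dx\leq l^2/n$. For $j\leq\min(\delta n,n-k)$ this gives
$$0\leq\omega_{j+k}-1\leq\frac{(j+k)^2}n\,e^{\delta j+2k}.$$
In this range $|p_j|\leq Ce^{3k}\tau^{-j}$ by Lemma~\ref{lem:small}, and $e^\delta<\tau$. So replacing $\omega_{j+k}$ by 1 costs at most $C^{k+1}/n$ in total. By Lemma~\ref{lem:small} again, $\sum_{j\leq\delta n}p_j=\Delta(1)+O(e^{3k}/n)$.
\end{proof}

\subsection{From permanents to paths and cycles.}
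We recall a classical identity, in the spirit of Goulden and Jackson \cite{GJ}. For any $n\times n$ matrix $M$ and vectors $f,g$,
\begin{equation}\label{eq:GJ}
\hp_{f,g}(M)=\sum_{U\subseteq[n]}\det(gf^T-M)_U\,\per M_{[n]\setminus U}.
\end{equation}
To see this, let $X=\mathrm{diag}(x_1,\ldots,x_n)$ and extract the coefficient of $x_1\cdots x_n$ in
$$1+f^TX(I-MX)^{-1}g=\frac{\det\big(I+(gf^T-M)X\big)}{\det(I-MX)}.$$
By MacMahon's master theorem, the coefficient of $\prod_{v\in W}x_v$ in $1/\det(I-MX)$ is $\per M_W$.

\begin{prop}\label{prop:ham}
Let $R$ be admissible, let $N=J/n+R$, and let $f,g$ have entries at most $30$ in modulus. Then
$$\frac{n^{n-1}}{n!}\hp_{f,g}(N)=\frac{(\un^Tf)(\un^Tg)}{n^2}D(R)+O(1/n),\qquad\frac{n^n}{(n-1)!}\hc(N)=D(R)+O(1/n).$$
\end{prop}

\begin{proof}
Let $V$ be $[n]$ or $[n-1]$, and let $B$ be a matrix indexed by $V$ with entries $O(1/n)$. Hadamard's inequality gives $\sum_{|U|=k}|\det B_U|\leq C^kk^{k/2}/k!$. This remains summable after multiplication by any exponential in $k$, so Proposition~\ref{prop:per} yields
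\begin{equation}\label{eq:sum}
\frac{n^n}{n!}\sum_{U\subseteq V}\det B_U\,\per N_{V\setminus U}=\det(I+B)\,\Delta(1)+O(1/n).
\end{equation}
The matrix $I-N$ is normal, its kernel is spanned by $\un$, and the product of its other eigenvalues is $\det(I-R)$. Its adjugate is therefore $\adj(I-N)=\det(I-R)J/n$.

\ite We take $V=[n]$ and $B=gf^T/n-N$. By \eqref{eq:GJ}, the sum in \eqref{eq:sum} is $\hp_{f,g}(N)/n$. Since $\det(I+B)=f^T\adj(I-N)g/n$, the first formula follows.

\ite We take $V=[n-1]$ and set $f'_v=N_{nv}$ and $g'_v=N_{vn}$ for $v\in V$, so that $\hc(N)=\hp_{f',g'}(N_V)$. With $B=ng'f'^T-N_V$, the sum in \eqref{eq:sum} is $n\hc(N)$. Expanding $\det(I-N)=0$ along the last row and column gives $f'^T\adj(I-N_V)g'=(1-N_{nn})\det(I-N_V)$. Moreover $\det(I-N_V)=\det(I-R)/n$, as it is a diagonal entry of $\adj(I-N)$. Hence
$$\det(I+B)=(1+n-nN_{nn})\det(I-N_V)=\det(I-R)+O(1/n),$$
which gives the second formula.
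\end{proof}

We now return to a tournament with a scaling vector $\ze$. In each term of $\hp_{\ze,\overline\ze}(N)$ and of $\hc(N)$, every vertex $v$ contributes a factor $|\ze_v|^2$. Thus
$$\hp_{\ze,\overline\ze}(N)=n^{1-n}e^{-L}\hp(H)\quad\textrm{ and }\quad\hc(N)=n^{-n}e^{-L}\hc(H).$$
As $R$ is Hermitian, the traces in \eqref{eq:D} are real and $D(R)$ is positive. Both $m^2$ and $D(R)$ are bounded below by positive absolute constants. Propositions~\ref{prop:reversal}, \ref{prop:bounded} and~\ref{prop:ham} therefore combine into the following result.

\begin{thm}\label{thm:formula}
For every tournament $T$ of size $n$ and every scaling vector of $T$,
\begin{align*}
a(T)&=\big(1+O(1/n)\big)\,e^{L}\,m^2\,D(R)\,\frac{n!}{2^{n-1}},\\
c(T)&=\big(1+O(1/n)\big)\,e^{L}\,D(R)\,\frac{(n-1)!}{2^n}.
\end{align*}
\end{thm}

For instance, the transitive tournament, with $u\to v$ for $u<v$, has the scaling vector $\ze_v=\sqrt{n\tan(\pi/4n)}\;e^{i\pi(n+1-2v)/4n}$. Then $e^L\sim(4/\pi)^n$, in agreement with the fact that $E_n$ has order $(2/\pi)^nn!$.

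\section{Extremal corollaries}\label{section:extremal}
We now minimise the expressions in Theorem~\ref{thm:formula}. We first separate the influence of the degrees from that of the spectrum of $S$, and then bound the spectral part. We set
$$\theta_l=\big\|(S/n)^l\big\|_F^2=\tr\big((iS/n)^{2l}\big)\quad\textrm{ and }\quad\gamma(T)=\sum_{l\textrm{ odd}}\frac{\theta_l}l .$$
Odd powers of $S$ have trace zero, so \eqref{eq:D} gives
\begin{equation}\label{eq:gamma}
e^{-\gamma(T)}=D(iS/n)=\frac1{D(S/n)}=\frac{\det(I+iS/n)}{\det(I+S/n)}.
\end{equation}

\begin{prop}\label{prop:degrees}
Let $T$ be a tournament of large enough size $n$, and let $\kappa(T)$ be either of the ratios $2^{n-1}a(T)/n!$ and $2^nc(T)/(n-1)!$. Then
$$\frac{\rho(T)}{160}-\frac Cn\;\leq\;\log\kappa(T)+\gamma(T)\;\leq\;6\rho(T)+\frac Cn .$$
\end{prop}

\begin{proof}
We use the scaling vector of Proposition~\ref{prop:existence}. Let $x_v=|\ze_v|^2$ and $\xi=|x|/n\leq1$. Since $1-x_v\leq-\log x_v\leq\log2$, we have $0\leq1-\xi\leq L/n\leq\log2$.

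\ite We first show that $\ze$ is close to $\un$ when $L$ is small. The vector $y=(\sqrt{x_v})_v$ satisfies $y^TH_xy=n^2\xi^2$ and $\|y\|^2=n\xi$. The top eigenvalue of $H_x$ is $n$, with eigenvector $(\ze_v/|\ze_v|)_v$, and the projection of $y$ on this eigenvector has squared norm $nm^2$. Lemma~\ref{lem:gap} thus gives $\xi^2\leq m^2+(\xi-m^2)/\sqrt2$. It follows that $(1-1/\sqrt2)(\xi-m^2)\leq1-\xi$, and so
$$1-m^2\leq5L/n\quad\textrm{ and }\quad\|\ze-\un\|^2=n(\xi-2m+1)\leq10L .$$
By \eqref{eq:scaling}, the $v$th entry of $iS\un$ is $(H(\un-\ze))_v+n(1/\overline{\ze_v}-1)$. Since $\|H\|\leq\sqrt2\,n$ and $|\ze_v|\geq1/\sqrt2$, we get $\|S\un\|\leq2\sqrt2\,n\|\ze-\un\|$. Therefore $\rho(T)/80\leq L\leq4\rho(T)$.

\ite The matrix $R-iS/n$ has entries $(\overline{\ze_u}\ze_v-1)H_{uv}/n$ and trace $\xi-1$. Its Frobenius norm and its trace are thus $O(\sqrt{L/n})$. When $R$ is replaced by $iS/n$ one factor at a time, the trace of a product of $l\geq2$ factors $R$ or $R^T$ changes by $O(l\,2^{-l/2}\sqrt{L/n})$. By \eqref{eq:D} and \eqref{eq:gamma}, this gives $\log D(R)=-\gamma(T)+O(\sqrt{L/n})$. As $\log m=O(L/n)$, Theorem~\ref{thm:formula} yields
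$$\big|\log\kappa(T)+\gamma(T)-L\big|\leq C\sqrt{L/n}+C/n\leq L/2+C/n,$$
and the proposition follows.
\end{proof}

It remains to bound $\gamma(T)$. We compare $S/n$ with the symmetric, positivity preserving operator $K$ on $L^2[0,1]$ defined by $K\varphi(x)=\int_0^{1-x}\varphi$. The number $\|K^k1\|_2^2=\int_0^1K^{2k}1$ is the volume of the set of points of $[0,1]^{2k+1}$ with $x_j+x_{j+1}\leq1$ for all $j$. This volume is $E_{2k+1}/(2k+1)!$, the coefficient of $x^{2k+1}$ in $\tan x$ (see \cite{Stanley}). Spectral comparisons with the transitive tournament also occur in the study of directed cycles, for example in \cite{GKLV}. We prove the one we need by rearrangement.

\begin{prop}\label{prop:traces}
Every tournament satisfies $\theta_l\leq E_{2l-1}/(2l-1)!$ for all $l\geq1$. Consequently,
$$\gamma(T)\leq\int_0^1(\tan x+\tanh x)\,dx=\log\frac{\cosh1}{\cos1}.$$
\end{prop}

\begin{proof}
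For $f\in\mathbb R^n$, let $f^\downarrow$ be the non-increasing function on $[0,1]$ which takes the values $|f_1|,\ldots,|f_n|$ on intervals of length $1/n$. We claim that $g=Sf/n$ satisfies
\begin{equation}\label{eq:rearrangement}
\int_0^\beta g^\downarrow\leq\int_0^\beta Kf^\downarrow\ \textrm{ for all }\beta\in[0,1],\quad\textrm{ that is, }\quad Kg^\downarrow\leq K^2f^\downarrow .
\end{equation}

\ite The left integral is affine between consecutive multiples of $1/n$ and the right one is concave, so we may assume $\beta=q/n$ with $q$ an integer. The left integral is then $\eta^TSf/n^2$ for some $\eta\in\{0,\pm1\}^n$ with $q$ non-zero entries. We can write $f=\sum_pc_p\varepsilon^{(p)}$ and $f^\downarrow=\sum_pc_p1_{[0,p/n]}$, where $c_p\geq0$ and $\varepsilon^{(p)}\in\{0,\pm1\}^n$ has $p$ non-zero entries.

Let $\varepsilon=\varepsilon^{(p)}$, and let $r\geq\max(p+q-n,0)$ be the size of the intersection of the supports of $\varepsilon$ and $\eta$. A pair $\{u,v\}$ in this intersection contributes $S_{uv}(\eta_u\varepsilon_v-\eta_v\varepsilon_u)$ to $\eta^TS\varepsilon$. This is at most 2, and it vanishes unless $\eta_u\varepsilon_u\neq\eta_v\varepsilon_v$, which happens for at most $r^2/4$ pairs. There are $pq-r^2$ other terms, each at most 1. Hence
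$$\frac{\eta^TS\varepsilon}{n^2}\leq\frac{pq-\frac12\max(p+q-n,0)^2}{n^2}=\int_0^{q/n}K1_{[0,p/n]}.$$
Summing over $p$ with the weights $c_p$ proves \eqref{eq:rearrangement}.

\ite If $K\varphi\leq K\varphi'$ and $\varphi$ is a non-negative non-increasing step function, then $\|\varphi\|_2\leq\|\varphi'\|_2$. Indeed, $\varphi$ is a non-negative combination of indicators of intervals $[0,\beta]$, so that $\int\varphi^2\leq\int\varphi\varphi'$. Now let $f$ be a column of $S$ and let $f_k=(S/n)^kf$. Since $f^\downarrow\leq1$, iterating \eqref{eq:rearrangement} gives $Kf_k^\downarrow\leq K^{k+1}1$. Therefore
$$\frac1n\|f_k\|^2=\|f_k^\downarrow\|_2^2\leq\|K^k1\|_2^2=\frac{E_{2k+1}}{(2k+1)!}.$$
The average of the left-hand side over the $n$ columns is $\theta_{k+1}$. The bound on $\gamma(T)$ follows from $\tan x+\tanh x=2\sum_{l\textrm{ odd}}E_{2l-1}x^{2l-1}/(2l-1)!$.
\end{proof}

The bound of Proposition~\ref{prop:traces} is asymptotically attained by a tournament with balanced degrees. \emph{Switching} a set of vertices means reversing all the arcs between this set and its complement. This conjugates $S$ by a diagonal matrix of signs, so it preserves the principal minors. For a transitive tournament these minors are 1 in even order and 0 in odd order.

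Let $T_n^\circ$ be the tournament in which, for $u<v$, the arc goes from $u$ to $v$ exactly when $v-u$ is odd. It is obtained from a transitive tournament by switching the even vertices, hence $\det(I+tS)=\frac12\big((1+t)^n+(1-t)^n\big)$. By \eqref{eq:gamma}, $e^{-\gamma(T_n^\circ)}=\cos1/\cosh1+O(1/n)$. Moreover the entries of $S\un$ lie in $\{0,\pm1\}$, so $\rho(T_n^\circ)\leq1/n$. Together with Propositions~\ref{prop:degrees} and~\ref{prop:traces}, this proves our main result.

\begin{thm}\label{thm:minimum}
Over all tournaments $T$ of size $n$,
\begin{align*}
\min_Ta(T)&=\left(\frac{\cos1}{\cosh1}+O(1/n)\right)\frac{n!}{2^{n-1}},\\
\min_Tc(T)&=\left(\frac{\cos1}{\cosh1}+O(1/n)\right)\frac{(n-1)!}{2^{n}}\quad\textrm{ for even }n.
\end{align*}
The same estimates hold for $a(T_n^\circ)$ and $c(T_n^\circ)$.
\end{thm}

We next identify all the tournaments that come close to the minimum.

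\begin{cor}
Let $T$ range over a sequence of tournaments whose size $n$ tends to infinity. Then $a(T)$ is asymptotic to the minimum in Theorem~\ref{thm:minimum} if and only if $\rho(T)\to0$ and $T$ has $o(n^4)$ diamonds. The same holds for $c(T)$.
\end{cor}

\begin{proof}
Let $d$ be the number of diamonds. By Propositions~\ref{prop:degrees} and~\ref{prop:traces}, it suffices to show that $\gamma(T)\to\log(\cosh1/\cos1)$ if and only if $d=o(n^4)$. Inspection of the four tournaments of size 4 shows that a principal minor of $S$ of order 4 is 9 for a diamond and 1 otherwise. Extracting the coefficient of $t^4$ in $\det(I+tS/n)$ gives $\theta_1^2/8-\theta_2/4=\big(\binom n4+8d\big)/n^4$. As $\theta_1=1-1/n$, we obtain $\theta_2=1/3-32d/n^4+o(1)$.

\ite Suppose that $d=o(n^4)$. For fixed $k$, almost all sets of $k$ vertices contain no diamond. A tournament without diamonds can be switched so that one vertex beats all the others. It still has no diamond, since minors are preserved, so it is then transitive. Hence each coefficient of $\det(I+tS/n)$ tends to the corresponding coefficient of $\cosh t$. By Hadamard's inequality the $k$th coefficient is at most $k^{k/2}/k!$, so we can pass to the limit in \eqref{eq:gamma}.

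\ite Suppose that $\gamma(T)\to\log(\cosh1/\cos1)$. Then $\theta_3\to\|K^21\|_2^2$ by Proposition~\ref{prop:traces}. Let $f$ be a uniformly random column of $S$ and let $\varphi=(Sf/n)^\downarrow$. The proof of Proposition~\ref{prop:traces} shows that $0\leq K\varphi\leq K^21$, $\theta_2=\EE\|\varphi\|_2^2$ and $\theta_3\leq\EE\|K\varphi\|_2^2$. Thus
$$\EE\|K^21-K\varphi\|_2^2\leq\|K^21\|_2^2-\EE\|K\varphi\|_2^2\longrightarrow0,$$
and so $\EE\int K\varphi\to\int K^21=1/3$. Since $\int K\varphi=\int\varphi\,K1\leq\|\varphi\|_2/\sqrt3$, we get $\liminf\theta_2\geq1/3$, which means that $d=o(n^4)$.
\end{proof}

\noindent\textbf{Remark.} If $T$ is regular, then $\un$ is a scaling vector and $S/n$ is admissible. The number of directed Hamiltonian paths of $T$ is $h(T)=2^{1-n}\hp(J+S)$, so Proposition~\ref{prop:ham} and \eqref{eq:gamma} give
$$a(T)\,h(T)=\big(1+O(1/n)\big)\left(\frac{n!}{2^{n-1}}\right)^2 .$$
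This explains why our constant is the reciprocal of the number $2.8559\ldots$ which appears in Wormald's lower bound for the directed problem \cite{Wormald}.\\

We do not know whether $T_n^\circ$ is an exact minimiser for all large odd $n$.

\begin{thebibliography}{99}
\bibitem{AAR} I. Adler, N. Alon and S. M. Ross. On the maximum number of Hamiltonian paths in tournaments. \emph{Random Structures Algorithms}, 18:291--296, 2001.
\bibitem{Alon} N. Alon. The maximum number of Hamiltonian paths in tournaments. \emph{Combinatorica}, 10:319--324, 1990.
\bibitem{BDN} O. Bernardi, B. Duplantier and P. Nadeau. A bijection between well-labelled positive paths and matchings. \emph{S\'em. Lothar. Combin.}, 63:B63e, 2010.
\bibitem{DW} A. Divoux and S. Wang. The maximum number of Hamiltonian cycles in tournaments. arXiv:2610.23755, 2026.
\bibitem{Forcade} R. Forcade. Parity of paths and circuits in tournaments. \emph{Discrete Math.}, 6:115--118, 1973.
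\bibitem{GJ} I. P. Goulden and D. M. Jackson. The enumeration of directed closed Euler trails and directed Hamiltonian circuits by Lagrangian methods. \emph{European J. Combin.}, 2:131--135, 1981.
\bibitem{Grunbaum} B. Gr\"unbaum. Antidirected Hamiltonian paths in tournaments. \emph{J. Combin. Theory Ser. B}, 11:249--257, 1971.
\bibitem{GKLV} A. Grzesik, D. Kr\'al', L. M. Lov\'asz and J. Volec. Cycles of a given length in tournaments. \emph{J. Combin. Theory Ser. B}, 158:117--145, 2023.
\bibitem{HNW} Y. Han and J. Niles-Weed. Approximate independence of permutation mixtures. arXiv:2408.09341, 2024.
\bibitem{HT} F. Havet and S. Thomass\'e. Oriented Hamiltonian paths in tournaments: a proof of Rosenfeld's conjecture. \emph{J. Combin. Theory Ser. B}, 78:243--273, 2000.
\bibitem{McCullagh} P. McCullagh. An asymptotic approximation for the permanent of a doubly stochastic matrix. \emph{J. Stat. Comput. Simul.}, 84:404--414, 2014.
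\bibitem{Rosenfeld} M. Rosenfeld. Antidirected Hamiltonian circuits in tournaments. \emph{J. Combin. Theory Ser. B}, 16:234--242, 1974.
\bibitem{Stanley} R. P. Stanley. A survey of alternating permutations. \emph{Contemp. Math.}, 531:165--196, 2010.
\bibitem{Szele} T. Szele. Kombinatorikai vizsg\'alatok az ir\'any\'{\i}tott teljes gr\'affal kapcsolatban. \emph{Mat. Fiz. Lapok}, 50:223--256, 1943.
\bibitem{Thomassen} C. Thomassen. Antidirected Hamilton circuits and paths in tournaments. \emph{Math. Ann.}, 201:231--238, 1973.
\bibitem{Wormald} N. C. Wormald. Tournaments with many Hamilton cycles. arXiv:2610.16245.
\bibitem{ZZ} Y. Zhao and Y. Zhou. Impartial digraphs. \emph{Combinatorica}, 40:875--896, 2020.
\end{thebibliography}

\end{document}
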